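# Semiclassical Measures of Generically Perturbed Harmonic Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the semiclassical measures of $o(\varepsilon_\hbar\hbar)$-quasimodes of a perturbed harmonic oscillator $\hat H+\varepsilon_\hbar\hat V$ for a generic symbol $V$. The dimension, the frequencies and the size $\varepsilon_\hbar\to0$ are arbitrary. The answer involves the averaged flow and the limits of an explicit family of lattices. When the resonance module has rank at most one, in particular in dimension two, all these measures come from exact eigenfunctions. In higher rank, under a convergence condition on the lattices, any width much larger than $\varepsilon_\hbar\hbar/|\log\hbar|$ suffices, and this scale cannot be lowered in general. Genericity is needed: a counterexample shows that the two-dimensional characterization stated by Arnaiz and Macià fails for some $V$. We also give a dynamical criterion valid for every $V$.

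## 1. Introduction

### 1.1. The problem and the setting

We study the concentration in phase space of eigenfunctions and quasimodes of
$$\hat P_\hbar=\hat H+\varepsilon_\hbar\hat V,\qquad H=\omega\cdot\mathbb M,\qquad \mathbb M=(H_1,\dots,H_d),\qquad H_j=\tfrac12(x_j^2+\xi_j^2).$$
Here $\omega\in(0,\infty)^d$, $0<\varepsilon_\hbar\to0$ as $\hbar\to0$, and $\hat a=\operatorname{Op}(a)$ is the semiclassical Weyl quantization. The symbol $V$ belongs to the Fréchet space $S^0$ of real functions on $\mathbb R^{2d}$ that are bounded with all their derivatives. A property is *generic* if it holds on a dense $G_\delta$ subset of $S^0$.

Given $r=(r_\hbar)$, let $\mathcal Q(V,r)$ be the set of measures $\mu$ for which there are $\hbar=\hbar_n\to0$, $\lambda_n\to1$ and unit vectors $\psi_n$ with
$$\|(\hat P_\hbar-\lambda_n)\psi_n\|\le r_\hbar,\qquad \langle\psi_n,\hat a\psi_n\rangle\to\mu(a)\quad\text{for all }a\in C_c^\infty(\mathbb R^{2d}).$$
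These are probability measures on $X=H^{-1}(1)$. We write $\mathcal M(V)=\mathcal Q(V,0)$ for the semiclassical measures of eigenfunctions, and $\mathcal Q(V)$ for the union of the sets $\mathcal Q(V,r)$ over all $r_\hbar=o(\varepsilon_\hbar\hbar)$.

Let $\Lambda_\omega=\{k\in\mathbb Z^d:k\cdot\omega=0\}$ and $m=d-\operatorname{rk}\Lambda_\omega$. Choose an $m\times d$ matrix $A$ whose rows form a $\mathbb Z$-basis of $\Lambda_\omega^\perp\cap\mathbb Z^d$. Then $A\mathbb Z^d=\mathbb Z^m$ and
$$H=v\cdot\mathcal H,\qquad \mathcal H=A\mathbb M,$$
where $v\in\mathbb R^m$ has rationally independent entries. The components of $\mathcal H$ generate an action of $\mathbb T=\mathbb T^m$, in which the flow $\phi^H_t$ is dense. Let $W=\langle V\rangle$ be the $\mathbb T$-average of $V$, let $\phi_s$ be its Hamiltonian flow, and put
$$F=(\mathcal H,W).$$
A *fiber* is a level set of $F$, and an *orbit* is a set $\mathbb T\phi_{\mathbb R}z$. A measure is *bi-invariant* if it is invariant under $\mathbb T$ and $\phi_s$.

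Arnaiz and Macià [3] proved that $\mathcal M(0)$ consists of the invariant measures carried by one level set of $\mathcal H$. In [4] they showed that the elements of $\mathcal Q(V)$ are bi-invariant. They also showed that these elements are carried by one fiber when $v$ is Diophantine and $\varepsilon_\hbar$ is negligible compared with the level spacing of $\hat H$. Their main result [4, Theorem 1.4] states the converse for $d=2$, $m=1$, $\varepsilon_\hbar=o(\hbar)$, and [4, Theorem 1.9] states a partial converse in higher dimension.

Related invariance properties hold on Zoll manifolds [14]. Quasimodes of logarithmic width on closed hyperbolic orbits were built by Brooks [6] and by Eswarathasan and Nonnenmacher [10]; the latter obtain all invariant measures of an Anosov flow in two degrees of freedom. For scarring of eigenfunctions in KAM families, see [15].

### 1.2. Results

If the values of $F$ on two states differ by $(\hbar k,y)$, their energies differ to first order by $\hbar v\cdot k+\varepsilon_\hbar y$. This leads to the lattices
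$$\Gamma_\hbar=\{(\hbar k,\,-\hbar\, v\cdot k/\varepsilon_\hbar):k\in\mathbb Z^m\}\subset\mathbb R^{m+1}.$$
We write $\Gamma_{\hbar_n}\to\Gamma$, with $\Gamma$ closed, if the distance functions to these sets converge pointwise. Every sequence has a convergent subsequence, and the limits are subgroups. Let $\Omega$ be the set of limits along sequences $\hbar_n\to0$.

**Definition 1.1.** The set $\mathcal A_\Gamma(V)$ consists of the bi-invariant probability measures $\mu$ on $X$ such that $F(z)-F(z')\in\Gamma$ for all $z,z'\in\operatorname{supp}\mu$. We put $\mathcal A(V)=\bigcup_{\Gamma\in\Omega}\mathcal A_\Gamma(V)$.

One of our statements uses a rate of convergence:

**(R)** For each $\Gamma\in\Omega$ there are $\delta>0$ and $\hbar_n\to0$ such that $\operatorname{dist}(c,\Gamma_{\hbar_n})=O(\hbar_n^\delta)$ for every $c\in\Gamma$.

**Theorem 1.2.** *Let $d$, $\omega$ and $\varepsilon_\hbar\to0$ be arbitrary. Then $\mathcal Q(V)\subseteq\mathcal A(V)$ for every $V\in S^0$. Moreover:*

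*(i) For generic $V$, $\mathcal Q(V)=\mathcal A(V)$.*

*(ii) If $\operatorname{rk}\Lambda_\omega\le1$, in particular if $d=2$, then $\mathcal M(V)=\mathcal A(V)$ for generic $V$.*

*(iii) If (R) holds and $\varepsilon_\hbar\hbar/|\log\hbar|\ll r_\hbar\ll\varepsilon_\hbar\hbar$, then $\mathcal Q(V,r)=\mathcal A(V)$ for generic $V$.*

Here $a\ll b$ means $a/b\to0$. The generic set depends on $\omega$ and $(\varepsilon_\hbar)$, and in (iii) on $r$. The set $\Omega$ is easily computed in the usual regimes.

**Proposition 1.3.** *(a) If $|v\cdot k|\ge c|k|^{-\gamma}$ on $\mathbb Z^m\setminus\{0\}$ and $\varepsilon_\hbar=o(\hbar^{1+\gamma})$, then $\Gamma_\hbar\to\{0\}$.*

*(b) If $m=1$ and $\hbar/\varepsilon_\hbar\to\beta<\infty$, then $\Gamma_\hbar$ tends to $\{0\}\times\beta v\mathbb Z$ if $\beta>0$, and to $\{0\}\times\mathbb R$ if $\beta=0$.*

*(c) Suppose that the Diophantine bound in (a) holds for every $\gamma>m-1$, as it does for almost every $v$, and let $\varepsilon_\hbar=\hbar^\alpha$. Then $\Gamma_\hbar\to\{0\}$ if $\alpha>m$, and $\Gamma_\hbar\to v^\perp\times\mathbb R$ if $0<\alpha<m$.*

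*Condition (R) holds in cases (a) and (c).*

In the setting of [4, Theorem 1.4], the characterization stated there therefore holds for generic $V$ with exact eigenfunctions in place of quasimodes. Case (c) gives a transition at $\varepsilon_\hbar=\hbar^m$. Take for instance $\omega=(1,\sqrt2)$ and generic $V$. Eigenfunctions concentrate on single tori if $\alpha>2$, and they produce every invariant probability measure on $X$ if $\alpha<2$.

Our second result needs no genericity. Define the *period* of a point by
$$\tau(z)=\inf\{s>0:\phi_sz\in\mathbb Tz\}\in[0,\infty].$$
Call $z$ *flexible* if $\sup\tau=\infty$ on every neighborhood of $z$ in its fiber. In particular, every non-periodic point is flexible.

**Theorem 1.4.** *Let $d,\omega,\varepsilon_\hbar$ and $V$ be arbitrary, and let $\mu\in\mathcal A(V)$. Suppose that $\mu$-almost every point is flexible or belongs to a set $Z$, where $Z$ is either*

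- *a single orbit of finite period, or*
- *a countable union of orbits whose periods are finite and linearly independent over $\mathbb Q$.*

*Then $\mu\in\mathcal Q(V)$. In particular, $\mathcal Q(V)$ contains every ergodic bi-invariant probability measure on $X$.*

The last theorem shows where these results stop.

**Theorem 1.5.** *(a) Let $\omega=(1,1)$, $\varepsilon_\hbar=o(\hbar)$ and $V=f(H_1)$, where $f\in C_c^\infty(\mathbb R)$ equals $2t$ near $t=\frac14$ and equals $t$ near $t=\frac12$. Let $\mu$ be the mean of the Haar measures on the tori $\mathbb M=(\frac14,\frac34)$ and $\mathbb M=(\frac12,\frac12)$. Then $\mu$ is bi-invariant and carried by one fiber, but $\mu\notin\mathcal Q(V)$.*

*(b) Let $\omega=(1,1,1)$ and $\varepsilon_\hbar=\hbar^3$. For all $V$ in a nonempty open subset of $S^0$, some ergodic $\mu\in\mathcal A(V)$ belongs to no $\mathcal Q(V,r)$ with $r_\hbar\ll\varepsilon_\hbar\hbar/|\log\hbar|$.*

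Part (a) shows that genericity cannot be dropped from Theorem 1.2. It also shows that rational independence cannot be dropped from Theorem 1.4: the two periods are $\pi$ and $2\pi$. It contradicts [4, Theorem 1.4] and the first assertion of [4, Theorem 1.9] as stated. The proof there superposes quasimodes attached to different orbits, but closed orbits obey Bohr–Sommerfeld rules, which may be incompatible.

Part (b) shows that Theorem 1.2(ii) fails in rank two, and that the scale in (iii) is optimal. We do not know whether (R) is needed in (iii).

Several ingredients come from elsewhere. Time averaging of coherent states is used in [4, 10], and the normal form goes back to Weinstein [16]. We select the quasi-eigenvalue by Plancherel's theorem, which avoids any stationary phase computation. We then move it, either with a conjugate operator in the spirit of Mourre theory or by perturbing $V$. The passage from perturbations to genericity follows the pattern of Pugh's general density theorem. Theorem 1.5(b) is an instance of the delocalization discovered by Anantharaman and Nonnenmacher [1, 2]. Our proof of it uses defining functions of invariant manifolds as in Dyatlov [9], and complex interpolation as in Burq and Zworski [7].

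### 1.3. Structure of the article

Section 2 contains the classical arguments. Section 3 proves the inclusion $\mathcal Q(V)\subseteq\mathcal A(V)$. Section 4 prepares the states from which quasimodes are built. Section 5 proves Theorem 1.4, Section 6 completes the proof of Theorem 1.2, and Section 7 proves Theorem 1.5. Appendix A gives a normal form valid for all frequencies.

## 2. Classical Dynamics

An *observable* is a real, smooth, $\mathbb T$-invariant function with compact support in $\{H<2\}$. We write $a^T=T^{-1}\int_0^Ta\circ\phi_s\,ds$.

Bi-invariant measures on $X$ are the invariant measures of the flow $\phi_s$ on the compact space $X/\mathbb T$, so each ergodic one is carried by a fiber. An orbit of finite period is a compact submanifold and carries exactly one bi-invariant probability measure. By ergodic decomposition, every $\mu\in\mathcal A_\Gamma(V)$ is a limit of measures
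$$\sum_{i=1}^N\alpha_i\mu_i\in\mathcal A_\Gamma(V),\qquad \alpha_i>0,\quad\mu_i\text{ ergodic and distinct}.\tag{2.1}$$
The $\mu_i$ may be taken to be carried by any prescribed set of full $\mu$-measure.

### 2.1. The limit groups

*Proof of Proposition 1.3.* A point of $\Gamma_\hbar$ in a fixed ball satisfies $|k|=O(1/\hbar)$ and $|v\cdot k|=O(\varepsilon_\hbar/\hbar)$. Under (a) this forces $k=0$ for small $\hbar$. This proves (a) and the first case of (c). Part (b) is immediate.

Let $\alpha<m$. The lattice $\Gamma_\hbar$ has covolume $O(\hbar^{m-\alpha})$ in the hyperplane $\{v\cdot x+\varepsilon_\hbar y=0\}$. Its nonzero vectors have length at least
$$\max(\hbar|k|,\,c\hbar^{1-\alpha}|k|^{-\gamma})\ge c'\hbar^{1-\alpha/(1+\gamma)}.$$
By Minkowski's second theorem, its covering radius in the hyperplane is $O(\hbar^\delta)$, where $\delta=1-\alpha+(m-1)\alpha/(1+\gamma)$. As $\gamma\downarrow m-1$, this exponent tends to $1-\alpha/m>0$. The hyperplane converges to $v^\perp\times\mathbb R$ at rate $O(\hbar^\alpha)$, which gives both the limit and (R). ∎

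### 2.2. Resonances of rank at most one

Call an orbit *isolated* if it has finite period and is open in its fiber.

**Lemma 2.1.** *Let $\operatorname{rk}\Lambda_\omega\le1$ and let $\mu$ be as in (2.1). There are $V'$ arbitrarily close to $V$ and $\mu'\in\mathcal A_\Gamma(V')$ arbitrarily close to $\mu$ such that $\mu'$ is carried by finitely many isolated orbits for $V'$.*

*Proof.* In rank zero, each level set of $\mathcal H$ is a single $\mathbb T$-orbit and there is nothing to prove. So let $\Lambda_\omega=\mathbb Zk$. Then $\mathbb T=\{\vartheta\in\mathbb T^d:k\cdot\vartheta=0\}$. We treat one fiber $F^{-1}(\mathcal E,E)$ charged by $\mu$ at a time, using perturbations supported away from the others.

*The reduced space.* The set $\{I\in[0,\infty)^d:AI=\mathcal E\}$ is a point or a segment $\{I^0+tk:0\le t\le l\}$. In the first case $I_j=0$ for some $j$ with $k_j\ne0$, so $\mathcal H^{-1}(\mathcal E)$ is again one $\mathbb T$-orbit. In the second case write $z_j=x_j+i\xi_j$, and for $|\zeta|^2<2l$ set
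$$z_j=\sqrt{k_j}\,\zeta\quad\text{if }I_j^0=0,\qquad z_j=(2I_j^0+k_j|\zeta|^2)^{1/2}\quad\text{otherwise}.$$
Let $p=\sum_{I^0_j=0}k_j\ge1$. This embedded disk carries $p$ times the standard symplectic form. Two of its points lie on the same $\mathbb T$-orbit exactly when $\zeta^p=\zeta'^p$.

Together with the analogous chart at the other endpoint, this makes $Y=\mathcal H^{-1}(\mathcal E)/\mathbb T$ a compact symplectic orbifold of dimension two. On it, $\phi_s$ is the Hamiltonian flow of the function $w$ induced by $W$. Near a regular point a level set of $w$ is an arc, so recurrent points are fixed or periodic. The components of $\mu$ on our fiber are therefore carried by a finite union $Z\subset Y$ of critical points and closed curves.

*First perturbation.* Take an observable $\varrho\ge0$ that equals the squared Euclidean distance to the preimage of $Z$ near that preimage, and is positive on the rest of the fiber. Replace $w$ by $w+t\varrho$. This does not change the vector field on $Z$.

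By Sard's theorem applied to $(E-w)/\varrho$, for almost every small $t$ the level $E$ has no critical point outside $Z$. At the critical points in $Z$ the Hessian of $\varrho$ in the chart is positive definite, so these points are nondegenerate for small $t\neq0$. Now the closed curves and the local extrema in $Z$ are open in the level set.

*Second perturbation.* It remains to treat the saddles $p_i\in Z$, of weights $\alpha_i$. Add $\sum t_i\theta_i$ to $w$, where $t_i>0$ is small and $\theta_i$ is a fixed observable equal to $1$ near $p_i$ and to $0$ near the rest of $Z$. The new level $E$ consists of the extrema and finitely many regular closed curves.

Let $\ell_t$ be the measure of time along these curves. By the Morse lemma, its mass in any small fixed neighborhood of $p_i$ is $(b_i+o(1))\log(1/t_i)$, with $b_i>0$. Its mass outside these neighborhoods stays bounded. For $t_i=e^{-R\alpha_i/b_i}$ we obtain $\ell_t/R\to\sum\alpha_i\delta_{p_i}$ as $R\to\infty$. We replace $\sum\alpha_i\delta_{p_i}$ by the multiple of $\ell_t$ having the same mass.

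The values of $F$ on the support have not changed, so the resulting measure lies in $\mathcal A_\Gamma(V')$. ∎

## 3. Quantum Averaging and Localization

From now on $\hbar$ runs through a sequence tending to $0$, whose index we usually omit. A sequence of unit vectors *concentrates* on a compact set if all its semiclassical measures are probability measures carried by that set.

We use the standard calculus [8, 17], including the classes $S_\delta$ with $\delta<\frac12$, and the following facts.

- *Egorov's theorem* [5, 17]. If $a,g$ range over bounded subsets of $S^0$ and $t$ is bounded, then $e^{it\hat g/\hbar}\hat ae^{-it\hat g/\hbar}=\operatorname{Op}(a\circ\phi_t^g+\hbar r)$, with $r$ bounded in $S^0$. For quadratic $g$, this formula and $\frac i\hbar[\hat g,\hat a]=\operatorname{Op}(\{g,a\})$ hold with no remainder.
- If unit vectors $\psi$ have a semiclassical measure $\rho$ of mass one, then $\|\hat a\psi\|^2\to\rho(|a|^2)$ for all $a\in S^0+iS^0$.
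- *Superposition* [12]. If unit vectors $\psi_i$ have mutually singular probability measures $\mu_i$, then $\sum\sqrt{\alpha_i}\psi_i$ has measure $\sum\alpha_i\mu_i$, and its squared norm tends to $\sum\alpha_i$.

Let $h_j$, $j\in\mathbb N^d$, be the Hermite functions, and let $\mathfrak H_k$ be the span of those with $Aj=k$. On $\mathfrak H_k$ we have $\hat{\mathcal H}=\hbar(k+\kappa)$, where $\kappa=\frac12A\mathbf 1$ and $\mathbf 1=(1,\dots,1)$. Quantizations of $\mathbb T$-invariant symbols preserve each $\mathfrak H_k$.

**Proposition 3.1.** *There are a symbol $V^\flat\in S^0$, equal to $W$ on $\{H\le2\}$, and unitary operators $G$ with the following properties. For every $a\in S^0$, $\|G\hat aG^*-\hat a\|\to0$. The relation*
$$G(\hat H+\varepsilon\hat V_n)G^*=\hat H+\varepsilon\hat L_n$$
*defines a bijection between sequences $V_n\to V$ and sequences $L_n\to V^\flat$ in $S^0$.*

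The proof is in Appendix A. It allows us to work with
$$Q=\varepsilon^{-1}(\hat H-\lambda)+\hat L,\qquad U(s)=e^{-isQ/\hbar},$$
where $\lambda\to1$ and $L=L_n$ converges in $S^0$ to a symbol equal to $W$ on $\{H\le2\}$. For every observable $a$, in operator norm and locally uniformly in $s$,
$$\tfrac i\hbar[Q,\hat a]=\operatorname{Op}(\{W,a\})+o(1),\qquad U(-s)\hat aU(s)=\operatorname{Op}(a\circ\phi_s)+o(1).\tag{3.1}$$
The first formula holds because $\hat a$ commutes with $\hat H$. The second follows by differentiating $U(-t)\operatorname{Op}(a\circ\phi_{s-t})U(t)$ in $t$.

**Lemma 3.2.** *Let $\psi$ be unit vectors with $\|Q\psi\|\to0$ and semiclassical measure $\rho$. Then $\rho$ is a $\mathbb T$-invariant probability measure on $X$. Moreover:*

*(a) If $\limsup\|Q\psi\|/\hbar\le\beta$, then $|\rho(a\circ\phi_s)-\rho(a)|\le2\beta|s|\sup|a|$ for every observable $a$.*

*(b) If $\Gamma_\hbar\to\Gamma$, then $F(z)-F(z')\in\Gamma$ for all $z,z'\in\operatorname{supp}\rho$.*

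*Proof.* Since $(\hat H-1)\psi\to0$, the measure $\rho$ is a probability measure on $X$. We first prove $\mathbb T$-invariance and (a) when $\|Q\psi\|=O(\hbar)$. **The invariance assertion of the lemma is made, and used, only under this additional condition; part (b) does not require it.**

For $a\in C_c^\infty$, the operator $\frac i\hbar[\varepsilon Q,\hat a]=\operatorname{Op}(\{H,a\})+O(\varepsilon)$ has expectation $O(\varepsilon)$ in $\psi$. Hence $\rho$ is invariant under $\phi^H_t$, and so under $\mathbb T$. For an observable $a$, (3.1) gives $|\rho(\{W,a\})|\le2\beta\sup|a|$. Applying this to $a\circ\phi_t$ and integrating in $t$ proves (a).

For (b), let $D=(\lambda-\hat H)/\varepsilon$. The joint spectrum of $(\hat{\mathcal H},D)$ lies in a coset $\mathcal L$ of $\Gamma_\hbar$. It suffices to show that $\operatorname{dist}(F(z),\mathcal L)\to0$ for each $z\in\operatorname{supp}\rho$.

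Suppose that this distance is at least $2\delta>0$ along a subsequence, and write $F(z)=(\mathcal E,E)$. Take $\chi\in C_c^\infty(B(\mathcal E,\delta))$ with $\chi(\mathcal E)\ne0$. Take an observable $a$ supported in $\{|W-E|\le\delta/2\}$ with $a(z)\ne0$. The operator $B=\chi(\hat{\mathcal H})\hat a$ commutes with $D$, and $|D-E|\ge\delta$ on its range. Since $D\psi=\hat L\psi+o(1)$,
$$\delta\|B\psi\|\le\|B(\hat L-E)\psi\|+o(1).$$
By the functional calculus, the limit of the square of this inequality gives $\delta^2I\le\delta^2I/4$, where $I=\rho(|\chi(\mathcal H)a|^2)>0$. This is a contradiction. ∎

Proposition 3.1 and Lemma 3.2, with $\beta=0$, prove that $\mathcal Q(V)\subseteq\mathcal A(V)$.

## 4. Coherent States and Time Averages

We write $\|a\|_*$ for a $C^k$ norm of sufficiently high order, depending only on $d$.

**Lemma 4.1.** *Let $c_i=(\mathcal E_i,E_i)\in F(X)$, $1\le i\le N$, and suppose that*
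$$\operatorname{dist}(c_i-c_1,\Gamma_\hbar)\le\eta,\qquad \hbar\le\eta\to0.\tag{4.1}$$
*There are $\lambda\to1$ and $k_i\in\mathbb Z^m$ such that $(\lambda-\hat H)/\varepsilon=E_i+O(\eta)$ on $\mathfrak H_{k_i}$. Moreover, for each $z\in F^{-1}(c_i)$ there are unit vectors $u\in\mathfrak H_{k_i}$ with*
$$\|(\hat a-a(z))u\|\le C\eta^{1/3}\|a\|_*\quad\text{for all }\mathbb T\text{-invariant }a\in S^0.\tag{4.2}$$
*In particular $u$ concentrates on $\mathbb Tz$, and $\|Qu\|\to0$ for any $L$ as above.*

*Proof.* Choose $l_i\in\mathbb Z^m$ such that $(\hbar l_i,-\hbar v\cdot l_i/\varepsilon)$ is within $\eta$ of $c_i-c_1$. Choose $k_0\in\mathbb Z^m$ with $\hbar k_0=\mathcal E_1+O(\hbar)$. With $p=\lceil C_0\eta/\hbar\rceil$, set
$$k_i=k_0+l_i+pA\mathbf 1,\qquad \lambda=\hbar v\cdot(k_0+pA\mathbf 1+\kappa)+\varepsilon E_1.$$
The first assertion follows.

Let $A'$ be an integer right inverse of $A$. Let $j^0=\lfloor\mathbb M(z)/\hbar\rfloor$ and
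$$j=j^0+A'(k_0+l_i-Aj^0)+p\mathbf 1.$$
The middle term is $O(\eta/\hbar)$ uniformly in $z$, so $j\in\mathbb N^d$ if $C_0$ is large. Also $Aj=k_i$ and $\hbar j=\mathbb M(z)+O(\eta)$. Choose $z'=z+O(\eta^{1/2})$ with $\mathbb M(z')=\hbar j$.

Let $\varphi$ be the Gaussian coherent state at $z'$, and let $\Pi$ be the projector onto $\mathfrak H_{k_i}$. By Stirling's formula,
$$\|\Pi\varphi\|^2\ge|\langle h_j,\varphi\rangle|^2=\prod_\nu e^{-j_\nu}j_\nu^{j_\nu}/j_\nu!\ge c\hbar^{d/2}.$$
Put $u=\Pi\varphi/\|\Pi\varphi\|$ and $B=\hat a-a(z')$.

Translation and rescaling turn $\varphi$ into the standard Gaussian. They turn $B$ into the $\hbar=1$ quantization of $a(z'+\sqrt\hbar\,y)-a(z')$, which is $O(\sqrt\hbar\langle y\rangle)$ together with all its derivatives. Hence $\|B^{2d}\varphi\|\le C\hbar^d\|a\|_*^{2d}$. Since $B$ commutes with $\Pi$, Jensen's inequality gives
$$\|Bu\|\le\|B^{2d}u\|^{1/(2d)}\le C\hbar^{3/8}\|a\|_*.$$
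This proves (4.2). ∎

**Lemma 4.2.** *Fix $\hbar$. Let $u$ be a unit vector in the domain of $Q$, let $T>0$, and let $B_1,B_2$ be bounded operators from $L^2$ to Hilbert spaces. There are $e\in\mathbb R$ and a unit vector $\psi$ in the closed span of the vectors $U(s)u$ such that*
$$\|(Q-e)\psi\|\le\frac{2\pi\hbar}T,\qquad |e|\le2\|Qu\|+\frac{2\pi\hbar}T,\qquad \|B_l\psi\|^2\le\frac8T\int_0^T\|B_lU(s)u\|^2ds\quad(l=1,2).$$

*Proof.* Let $\chi(s)=\sqrt{2/T}\sin(\pi s/T)$ and
$$w_e=\int_0^T\chi(s)\exp(ise/\hbar)\,U(s)u\,ds.$$
For $B\in\{1,Q,B_1,B_2\}$, Plancherel's theorem gives
$$\int\|Bw_e\|^2\frac{de}{2\pi\hbar}=\int_0^T\chi(s)^2\|BU(s)u\|^2ds.$$
After an integration by parts in $s$, it also gives $\int\|(Q-e)w_e\|^2\frac{de}{2\pi\hbar}=(\pi\hbar/T)^2$.

Choose $e$ at random with law $\|w_e\|^2de/(2\pi\hbar)$, and put $\psi=w_e/\|w_e\|$. Each of the four quantities $\|(Q-e)\psi\|^2$, $\|Q\psi\|^2$, $\|B_1\psi\|^2$, $\|B_2\psi\|^2$ exceeds four times its mean with probability strictly less than $\frac14$. For some $e$, none of them does. ∎

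We will use the following choice of $B_1$. Let $\mu$ be ergodic, let $a_1,\dots,a_p$ be observables, and let $\beta>0$. By the mean ergodic theorem there is $S$ such that
$$f_j=a_j^S-\mu(a_j),\qquad f=\sum_jf_j^2\qquad\text{satisfy}\qquad\mu(f)<\beta^2.\tag{4.3}$$
We then take $B_1=(\hat f_1,\dots,\hat f_p)$.

## 5. Construction of Quasimodes for a Fixed Perturbation

The next lemma moves a quasi-eigenvalue by any amount $o(1)$, at a cost $o(\hbar)$, along an orbit segment that does not close up.

**Lemma 5.1.** *Let $z\in X$ with $\tau(z)>3T>0$, and let $K=\mathbb T\phi_{[0,T]}z$. Suppose that $\psi$ concentrates on $K$ and that $e\to0$. Then there are unit vectors $\psi'$, with the same semiclassical measures as $\psi$, such that*
$$\|Q\psi'\|\le(1+o(1))\|(Q-e)\psi\|+o(\hbar).$$

*Proof.* The sets $K$ and $\phi_{2T}K$ are disjoint. Take an observable $\vartheta$ equal to $0$ near the first and to $1$ near the second.

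The flow of $q=H/\varepsilon+L$ is $\phi_s^q=\phi^H_{s/\varepsilon}\circ\sigma_s$, where $\sigma_s$ is generated by the time-dependent Hamiltonian $L\circ\phi^H_{s/\varepsilon}$. Since $\phi^H_t$ is a linear isometry, this Hamiltonian is bounded in $S^0$. It converges to $W$ with all derivatives on $\{H\le2\}$, uniformly in $s$. By Gronwall's lemma, $\sigma_s\to\phi_s$ uniformly near $X$ for $0\le s\le2T$, and
$$b=\int_0^{2T}\vartheta\circ\phi_s^q\,ds=\int_0^{2T}\vartheta\circ\sigma_s\,ds$$
is bounded in $S^0$. So is $\{q,b\}=\vartheta\circ\sigma_{2T}-\vartheta$, and for small $\hbar$ this function equals $1$ on a fixed neighborhood of $K$.

Let $0\le\theta\le1$ be an observable supported in that neighborhood and equal to $1$ near $K$. Put $Y_t=e^{-it\hat b/\hbar}$. The commutator formula is exact for $\hat H$, so
$$\frac d{dt}Y_t^*QY_t=-Y_t^*\operatorname{Op}(\{q,b\})Y_t+O(\hbar).$$
By Egorov's theorem, the right side multiplied on the right by $\hat\theta$ equals $-\hat\theta+O(\hbar)$ for small $|t|$. Therefore
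$$Y_e^*QY_e\hat\theta=(Q-e)\hat\theta+O(|e|\hbar).$$
By (3.1), $[Q,\hat\theta]\psi=o(\hbar)$. Take for $\psi'$ the normalization of $Y_e\hat\theta\psi$. Since $e\to0$, Egorov's theorem shows that the semiclassical measures are unchanged. ∎

Say that $Q$ *realizes* $\mu$ if there are unit vectors with $\|Q\psi\|=o(\hbar)$ that have measure $\mu$ along the whole sequence.

**Proposition 5.2.** *Let $\mu$ be an ergodic bi-invariant probability measure on $X$. Suppose that for each $z$ in its fiber there are unit vectors $u$ concentrating on $\mathbb Tz$ with $\|Qu\|\to0$.*

*(a) There is $e\to0$ such that $Q-e$ realizes $\mu$.*

*(b) If $\mu$-almost every point is flexible, then $Q-e$ realizes $\mu$ for every $e\to0$.*

*(c) If $\mu$ is carried by an orbit $\mathcal O$ of period $\tau\in(0,\infty)$, there is $e=O(\hbar)$ such that $Q-e-2\pi l\hbar/\tau$ realizes $\mu$ for every $l\in\mathbb Z$.*

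*Proof.* (a) Take $f$ as in (4.3) and $T\ge\beta^{-1}(1+2\pi S\max_j\sup|a_j|)$. The open set $\{f^T<\beta^2\}$ has positive $\mu$-measure. Choose $z$ in this set and in the fiber, and let $K=\mathbb T\phi_{[0,T]}z$. Let $\theta$ be an observable with $\{\theta=1\}=K$.

Apply Lemma 4.2 with $B_1$ as above and $B_2=1-\hat\theta$. By (3.1), $\|B_1U(s)u\|^2\to f(\phi_sz)$ and $\|B_2U(s)u\|\to0$ for $0\le s\le T$. We obtain $e\to0$ and vectors $\psi$ concentrating on $K$, with $\|(Q-e)\psi\|\le2\pi\hbar/T$. Each of their semiclassical measures $\rho$ satisfies $\rho(f)\le8\beta^2$. By Lemma 3.2(a),
$$|\rho(a_j)-\mu(a_j)|\le|\rho(a_j-a_j^S)|+\rho(f)^{1/2}\le4\beta.$$
Let the $a_j$ exhaust a countable dense family and let $\beta\to0$. The limit measures are $\mathbb T$-invariant, so a diagonal argument proves (a).

(b) Replacing $Q$ by $Q-e$ only changes $\lambda$ and preserves the hypothesis, so it suffices to show that $Q$ realizes $\mu$. The open set $\{f^T<\beta^2\}$ contains a flexible point of the fiber. We can therefore choose $z$ above with $\tau(z)>3T$, and apply Lemma 5.1 before the diagonal argument.

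(c) Apply Lemmas 4.2 and 5.1 as above, with $z\in\mathcal O$, $T=\tau/4$ and $B_1=0$. This gives unit vectors $u'$ concentrating on $\mathcal O$ with $\|Qu'\|=O(\hbar)$.

Now apply Lemma 4.2 to $u'$, with $B_2=1-\hat\theta$ and $\{\theta=1\}=\mathcal O$, and let $T\to\infty$ slowly. We obtain $e=O(\hbar)$ and vectors $\psi$ concentrating on $\mathcal O$ with $(Q-e)\psi=o(\hbar)$. Their measure is $\mu$, by Lemma 3.2.

The function on $\mathcal O$ equal to $\exp(2\pi ils/\tau)$ on $\mathbb T\phi_sz$ extends to a complex observable $a$. On $\mathcal O$ we have $|a|=1$ and $\{W,a\}=2\pi ila/\tau$. Thus $\hat a\psi$ has measure $\mu$, and (3.1) gives
$$(Q-e-2\pi l\hbar/\tau)\hat a\psi=o(\hbar).\qquad∎$$

*Proof of Theorem 1.4.* The set $\mathcal Q(V)$ is closed, by a diagonal argument. We may thus assume that $\mu$ has the form (2.1), where each $\mu_i$ is carried by flexible points or by an orbit in $Z$.

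Take a sequence with $\Gamma_\hbar\to\Gamma$. Choose $\lambda$ by applying Lemma 4.1 to the fibers of the $\mu_i$. Let $L$ correspond to the constant sequence $V$ in Proposition 3.1.

If $Z$ is one orbit, choose $e$ for its measure by Proposition 5.2(a). By (b), $Q-e$ realizes all the other components too, and superposition finishes the proof.

Otherwise, (c) gives numbers $e_i=O(\hbar)$ for the components carried by $Z$, whose periods $\tau_i$ are independent over $\mathbb Q$. Along a subsequence, $e_i/\hbar\to t_i$. Given $\beta>0$, Kronecker's theorem provides $t\in\mathbb R$ and integers $l_i$ such that
$$|t-t_i-2\pi l_i/\tau_i|<\beta\quad\text{for all }i.$$
By (b), (c) and superposition, there are unit vectors with measure $\mu$ and $\|(Q-t\hbar)\psi\|\le(N\beta+o(1))\hbar$. A diagonal argument as $\beta\to0$ gives $\mu\in\mathcal Q(V)$.

The last assertion of the theorem is Proposition 5.2(a), combined with Lemma 4.1 for $N=1$. ∎

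## 6. Generic Perturbations

### 6.1. Matching quasi-eigenvalues

**Proposition 6.1.** *Let $\mu$ be as in (2.1), and suppose that the fibers of the $\mu_i$ satisfy (4.1). Let $T\to\infty$ with $T=o(|\log\eta|)$. Then there are $L\to V^\flat$, $\lambda\to1$ and unit vectors $\psi$ with measure $\mu$ such that $\|Q\psi\|=O(\hbar/T)$.*

*Proof.* Take $\lambda$ and $k_i$ from Lemma 4.1. Let $Q_0=\varepsilon^{-1}(\hat H-\lambda)+\hat W$, and let $U_0(s)$ be its propagator. Both preserve $\mathfrak H_{k_i}$. Choose $z_i$ Birkhoff generic for $\mu_i$ on $X/\mathbb T$, and let $u_i$ be the corresponding vector in (4.2).

The derivatives of $\phi_s$ grow at most exponentially. The proof of (3.1), together with (4.2), therefore gives
$$\|(\hat b-b(\phi_sz_i))U_0(s)u_i\|\le C\eta^{1/3}e^{Cs}\|b\|_*\tag{6.1}$$
for $s\ge0$ and all $\mathbb T$-invariant $b\in S^0$.

Choose an observable $a$ for which the numbers $\mu_i(a)$ are distinct. Choose cutoffs $\chi_i,\chi_i',\chi_i''\in C_c^\infty(\mathbb R;[0,1])$ such that:

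- $\chi_i=1$ near $\mu_i(a)$;
- $\chi_i'=1$ near $\operatorname{supp}\chi_i$, and $\chi_i''=1$ near $\operatorname{supp}\chi_i'$;
- the $\chi_i''$ have disjoint supports.

Let $\theta_i,\theta_i',\theta_i''$ be their compositions with $a^T$. Each seminorm of these symbols is $O(e^{CT})=\eta^{-o(1)}$, so they are bounded in every $S_\delta$ with $\delta>0$. Birkhoff's theorem gives $a^T(\phi_sz_i)\to\mu_i(a)$ uniformly for $0\le s\le T$. Hence $\theta_i(\phi_sz_i)=1$ on this interval when $\hbar$ is small.

Apply Lemma 4.2 to $Q_0$ and $u_i$, with $B_2=1-\hat\theta_i$ and with $B_1$ given by (4.3) for $\mu_i$. By (6.1), we get unit vectors $\psi_i\in\mathfrak H_{k_i}$ with
$$\|(Q_0-e_i)\psi_i\|\le2\pi\hbar/T,\qquad |e_i|\le\eta^{1/4},\qquad\|(1-\hat\theta_i)\psi_i\|\le\eta^{1/4}.\tag{6.2}$$
Their semiclassical measures $\rho$ are bi-invariant. They satisfy $\rho(f)\le8\mu_i(f)$, since $f^T(z_i)\to\mu_i(f)$. Hence $|\rho(a_j)-\mu_i(a_j)|\le3\beta$. The bounds (6.2) do not involve $f$, so a diagonal argument lets us assume that $\psi_i$ has measure $\mu_i$.

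Set $L=V^\flat-\sum_le_l\theta_l''$. By (6.2), $L\to V^\flat$ in $S^0$. We have
$$Q\hat\theta_i'\psi_i=\hat\theta_i'(Q_0-e_i)\psi_i+[\hat W,\hat\theta_i']\psi_i+\Big(e_i-\sum_le_l\hat\theta_l''\Big)\hat\theta_i'\psi_i+\operatorname{Op}(V^\flat-W)\hat\theta_i'\psi_i.$$
The third term is $O(\hbar^\infty)$ by the choice of supports. The fourth is $O(\hbar^\infty)$ because $\hat H=1+o(1)$ on $\mathfrak H_{k_i}$. For the second, $[\hat W,\hat\theta_i']\hat\theta_i=O(\hbar^\infty)$, so (6.2) bounds it by $\hbar\eta^{1/4-o(1)}=o(\hbar/T)$.

Finally $\hat\theta_i'\psi_i=\psi_i+o(1)$. We take for $\psi$ the normalization of $\sum\sqrt{\alpha_i}\,\hat\theta_i'\psi_i$. ∎

**Proposition 6.2.** *Let $\mu$ be as in (2.1), with each $\mu_i$ carried by an isolated orbit $\mathcal O_i$, and let $\Gamma_\hbar\to\Gamma$. There is $L\to V^\flat$ such that $\hat H+\varepsilon\hat L$ has a simple eigenvalue tending to $1$, whose eigenfunctions have measure $\mu$.*

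*Proof.* Define $\lambda,k_i,u_i,Q_0$ as in the previous proof. Let $\theta_i$ be an observable equal to $1$ near $\mathcal O_i$. We require it to vanish near the rest of the fiber of $\mathcal O_i$, and near the other $\mathcal O_l$.

Up to $o(1)$, the vector $u_i$ is a combination of eigenvectors of $Q_0$ in $\mathfrak H_{k_i}$ with eigenvalues $O(\eta^{1/4})$. We have $\dim\mathfrak H_{k_i}=O(\hbar^{-d})$ and $\|\hat\theta_iu_i\|\to1$. Hence one such unit eigenvector $w_i$, with eigenvalue $e_i$, satisfies $\|\hat\theta_iw_i\|\ge c\hbar^{d/2}$.

By ellipticity, $\hat bw_i=O(\hbar^\infty)$ for every $b\in S^0$ vanishing near the fiber. The function $\theta_i$ is locally constant near that fiber. So the normalization $\psi_i$ of $\hat\theta_iw_i$ satisfies
$$(Q_0-e_i)\psi_i=O(\hbar^\infty),\qquad \hat\theta_l\psi_i=\delta_{il}\psi_i+O(\hbar^\infty).$$
It concentrates on $\mathcal O_i$, so its measure is $\mu_i$ by Lemma 3.2.

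Let $Q$ correspond to $L^0=V^\flat-\sum e_l\theta_l$, and let $\psi$ be the normalization of $\sum\sqrt{\alpha_i}\psi_i$. Then $R=Q\psi=O(\hbar^\infty)$ in $L^2$. The vector $\psi$ lies in the spectral subspace $\{\hat H\le2\}$, and the calculus gives $\|\hat H^kR\|=O(1)$ for every $k$. By interpolation, all Schwartz seminorms of $R$ are $O(\hbar^\infty)$. Those of $\psi$ grow at most polynomially in $1/\hbar$.

For $0<t<e^{-1/\hbar}$, the self-adjoint operator
$$B=-|R\rangle\langle\psi|-|\psi\rangle\langle R|+(\langle\psi,R\rangle+t)|\psi\rangle\langle\psi|$$
therefore has a Weyl symbol $b$ that is $O(\hbar^\infty)$ in $S^0$. It satisfies $(Q+B)\psi=t\psi$. The restriction of $Q+B$ to $\psi^\perp$ does not depend on $t$ and has discrete spectrum. Choose $t$ outside this spectrum, and set $L=L^0+b$. ∎

### 6.2. Proof of Theorem 1.2

Fix a sequence $(a_j)$ in $C_c^\infty(\mathbb R^{2d};\mathbb R)$ that is dense in $C_0$. For $p\ge1$ and $q\in\mathbb Q^p$, let $\mathcal G_{p,q}$ be the set of $V$ for which there are $\hbar<1/p$, $\lambda$ and a unit vector $\psi$ with
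$$|\lambda-1|<1/p,\qquad|\langle\psi,\hat a_j\psi\rangle-q_j|<1/p\quad(j\le p),$$
and, according to the part being proved:

- (i) $\|(\hat P_\hbar-\lambda)\psi\|<\varepsilon_\hbar\hbar/p$;
- (ii) $\lambda$ is a simple eigenvalue of $\hat P_\hbar$, with eigenfunction $\psi$;
- (iii) $\|(\hat P_\hbar-\lambda)\psi\|<r_\hbar$.

For fixed $\hbar$, the map $V\mapsto\hat V$ is norm continuous, and simple eigenpairs vary continuously. Hence $\mathcal G_{p,q}$ is open, and its boundary is closed and nowhere dense. A generic $V$ lies on none of these countably many boundaries.

Take such a $V$, a measure $\mu\in\mathcal A_\Gamma(V)$ with $\Gamma\in\Omega$, and $p\ge1$. Choose $q$ with $|\mu(a_j)-q_j|<1/p$ for $j\le p$. We claim that $V\in\overline{\mathcal G_{p,q}}$. The inequalities are strict, so we may assume that $\mu$ has the form (2.1). In view of Proposition 3.1, the claim is obtained as follows.

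- In case (i), apply Proposition 6.1 along a sequence with $\Gamma_\hbar\to\Gamma$, taking $T=|\log\eta|^{1/2}$.
- In case (ii), apply Proposition 6.2 to the pairs $(V',\mu')$ of Lemma 2.1.
- In case (iii), condition (R) lets us take for $\eta$ a positive power of $\hbar$. Apply Proposition 6.1 with $\varepsilon_\hbar\hbar/r_\hbar\ll T\ll|\log\hbar|$.

Since $V$ is not a boundary point, it belongs to $\mathcal G_{p,q}$. Letting $p\to\infty$ produces quasimodes or eigenfunctions of the required kind with measure $\mu$. The opposite inclusion was proved in Section 3. ∎

## 7. Obstructions: Proof of Theorem 1.5

### 7.1. Incompatible quantization rules

In case (a), $W=V$, and $F=(1,\frac12)$ on both tori. The Weyl functional calculus gives $\hat V=f(\hat H_1)+O(\hbar^2)$; see [8, Chapter 8]. Up to $O(\varepsilon\hbar^2)$, the operator $\hat P_\hbar$ is therefore diagonal in the Hermite basis, with entries
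$$\lambda_j=\hbar(j_1+j_2+1)+\varepsilon f\big(\hbar(j_1+\tfrac12)\big).$$

Suppose that $\psi=\sum c_jh_j$ has width $o(\varepsilon\hbar)$ and measure $\mu$. All but $o(1)$ of its mass lies on indices with $\lambda_j-\lambda=o(\varepsilon\hbar)$. Moreover $\sum|c_j|^2\delta_{\hbar j}\to\mathbb M_*\mu$. Hence there are indices $j,j'$, with $\hbar j_1$ near $\frac14$ and $\hbar j_1'$ near $\frac12$, such that $\lambda_j-\lambda_{j'}=o(\varepsilon\hbar)$.

Since $\varepsilon=o(\hbar)$, this forces $j_1+j_2=j_1'+j_2'$. But then
$$|\lambda_j-\lambda_{j'}|=\varepsilon\hbar\,|2j_1-j_1'+\tfrac12|\ge\varepsilon\hbar/2,$$
a contradiction. ∎

### 7.2. The logarithmic scale

**Step 1: the open set.** In case (b), $X/\mathbb T=\mathbb{CP}^2$. Givental [13] constructed Lagrangian embeddings in $\mathbb R^4$ of closed non-orientable surfaces whose Euler characteristic is a negative multiple of $4$. Scale one of them, $\Sigma$, into a Darboux ball of $\mathbb{CP}^2$, and give it a hyperbolic metric.

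By Weinstein's neighborhood theorem, a neighborhood of $\Sigma$ is symplectomorphic to a disk bundle in $T^*\Sigma$. Extend the kinetic energy from a smaller disk bundle to a smooth function on $\mathbb{CP}^2$ that is positive off $\Sigma$. Lift it to a $\mathbb T$-invariant symbol $V_0$. A small level $E_0>0$ is regular and carries the geodesic flow.

The Anosov property is open. Hence, for $V$ near $V_0$ and $c$ near $c_0=(1,E_0)$, the value $c$ is regular for $F$, and $\phi_s$ is uniformly Anosov on the three-manifold $Y_c=F^{-1}(c)/\mathbb T$.

Fix such a $V$, and let $\mu$ be the bi-invariant measure over a closed orbit $\gamma\subset Y_{c_0}$. Suppose that $\mu$ comes from quasimodes $\psi$ of width $o(\varepsilon\hbar/|\log\hbar|)$. Let $\Pi$ project onto the eigenspace of $\hat H$ nearest to $\lambda$. Then $(1-\Pi)\psi=O(\hbar^2)$ and $\Pi\hat V\Pi=\hat W\Pi$. Replacing $\psi$ by the normalization of $\Pi\psi$, we get
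$$\hat H\psi=\mathcal E\psi,\qquad\|(\hat W-E)\psi\|=o(\hbar/|\log\hbar|),\qquad c=(\mathcal E,E)\to c_0.\tag{7.1}$$

**Step 2: hyperbolicity.** We use two standard properties of Anosov flows [11]: shadowing, and the uniform smoothness and transversality of the local weak stable and unstable manifolds. Distances are taken modulo $\mathbb T$.

For $x\in Y_c$, choose observables $g_x^+$ and $g_x^-$, uniformly bounded in $S^0$. On a ball of fixed radius about $x$ in $Y_c$, we require them to be the signed distances to the local weak unstable and weak stable manifolds of $x$, respectively. Their differentials are independent on the symplectic plane transverse to the flow. Hence $|\{g_x^+,g_x^-\}|\ge2c_1>0$ within a fixed distance of $x$.

Put $\Lambda=10^{40}$. Choose $t_0$ large and then $\delta$ small. If $x'=\phi_tx$ with $|t-t_0|<\delta$, then
$$\begin{aligned}g_{x'}^+\circ\phi_{t_0}&=\alpha g_x^++\beta\cdot(F-c)&&\text{within }2\delta\text{ of }x,\\ g_x^-\circ\phi_{-t_0}&=\alpha'g_{x'}^-+\beta'\cdot(F-c)&&\text{within }2\delta\text{ of }x'.\end{aligned}\tag{7.2}$$
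The coefficients are bounded in $S^0$, and $\sup|\alpha|,\sup|\alpha'|\le1/(2\Lambda)$. Indeed, the identities follow from the invariance of the weak manifolds and Taylor's formula. Differentiating along the stable, respectively unstable, direction shows that $\alpha(x)$ and $\alpha'(x')$ are exponentially small in $t_0$.

Take nonnegative observables $\chi_1,\dots,\chi_J$ with $\sum\chi_i\le1$, and with equality near $Y_{c_0}$. Their supports should have small diameter and meet $Y_{c_0}$. Say that $i'$ *follows* $i$ if $\phi_{t_0}(\operatorname{supp}\chi_i)$ meets $\operatorname{supp}\chi_{i'}$.

We can arrange that a subfamily $(\chi_i)_{i\in I}$ sums to $1$ near $\gamma$, and that each $i\in I$ is followed by at most five elements of $I$. To do so, cut $\gamma$ into arcs of equal duration, double each arc about its center, and use thin neighborhoods of the doubled arcs.

Let $\ell=\lceil|\log\hbar|/\log\Lambda\rceil$. A word $w=w_0\dots w_{2\ell}$ is *allowed* if each letter follows the preceding one. If the supports are small enough, shadowing attaches to each allowed word points $x_j\in Y_c$ such that $x_{j+1}=\phi_{t_j}x_j$ with $|t_j-t_0|<\delta$, and $\operatorname{supp}\chi_{w_j}$ lies within $2\delta$ of $x_j$.

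**Step 3: a bound for each word.** Put $U=e^{-it_0(\hat W-E)/\hbar}$ and $A_w=U\hat\chi_{w_{2\ell}}\cdots U\hat\chi_{w_0}$. By the sharp Gårding inequality, each factor has norm at most $1+C\hbar$. If $w$ is not allowed, Egorov's theorem to all orders gives $A_w=O(\hbar^\infty)$. We claim that for allowed $w$ and small $\hbar$,
$$|\langle\psi,A_w\psi\rangle|\le\hbar^{1/10}.\tag{7.3}$$

Let $u_0=\psi$ and $u_{j+1}=U\hat\chi_{w_j}u_j$. By (7.1) and commutation, $(\hat F-c)u_j=O(\ell\hbar)$. Egorov's theorem and (7.2) then give
$$\|\hat g^+_{x_{j+1}}u_{j+1}\|\le\Lambda^{-1}\|\hat g_{x_j}^+u_j\|+C\ell\hbar.$$
The same argument applies backwards, with the second line of (7.2), to the vectors $u'_{2\ell}=U^*\psi$ and $u'_{j-1}=U^*\hat\chi_{w_j}u'_j$. Set $u=\hat\chi_{w_\ell}u_\ell$, $u'=u'_\ell$ and $g^\pm=g^\pm_{x_\ell}$. Since $\Lambda^{-\ell}\le\hbar$,
$$\langle\psi,A_w\psi\rangle=\langle u',u\rangle,\qquad\|\hat g^+u\|+\|\hat g^-u'\|\le C\ell\hbar.$$

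The symbols $a=\arctan(\hbar^{-1/4}g^-)$ and $b=(1+\hbar^{-1/2}(g^-)^2)^{-1/2}$ are bounded in $S_{1/4}$, and
$$i\hbar^{-3/4}[\hat g^+,\hat a]=\operatorname{Op}(b^2\{g^+,g^-\})+O(\hbar^{1/2}).$$
The expectation of the left side in $u$ is $O(\ell\hbar^{1/4})$. For one choice of sign, $\pm\{g^+,g^-\}-c_1$ has a smooth square root near $\operatorname{supp}\chi_{w_\ell}$. Hence $c_1\|\hat bu\|^2\le C\ell\hbar^{1/4}$.

Also $1-b=\hbar^{-1/4}\tilde b\,g^-$ with $\tilde b$ bounded in $S_{1/4}$, so $\|(1-\hat b)u'\|=O(\hbar^{1/4})$. Together these give $|\langle u',u\rangle|\le C\ell^{1/2}\hbar^{1/8}$, which proves (7.3).

**Step 4: interpolation.** For $y\in\mathbb C$ with $|y|\le1$, define
$$B_y=U\Big(\sum_{i\in I}\hat\chi_i+y\sum_{i\notin I}\hat\chi_i\Big),\qquad\Phi(y)=\langle\psi,B_y^{2\ell+1}\psi\rangle.$$
Since $\|B_y\|\le1+C\hbar$, the polynomial $\Phi$ is bounded by $2$ on the unit disk.

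Fix a set of $p$ positions. There are at most $J^{2p+1}5^{2\ell+1}$ allowed words whose letters outside $I$ occupy exactly these positions. The total number of words is polynomial in $1/\hbar$. By (7.3), on the circle $|y|=J^{-2}$,
$$|\Phi(y)|\le J\,10^{2\ell+1}\hbar^{1/10}+O(\hbar^\infty)\le C\hbar^{1/20}.$$
Hadamard's three circles theorem now gives, for each fixed $K>0$,
$$\limsup_{\hbar\to0}|\Phi(e^{-K/\ell})|\le2\Lambda^{-K/(40\log J)}.$$
The right side is less than $1$ when $K$ is large.

On the other hand, (7.1) gives $(U-1)\psi=o(1/\ell)$. By ellipticity it also gives $(1-\sum_i\hat\chi_i)\psi=O(\hbar)$. Since $\psi$ concentrates over $\gamma$, we have $\sum_{i\notin I}\hat\chi_i\psi\to0$. For $y=e^{-K/\ell}$ it follows that $(B_y-1)\psi=o(1/\ell)$. Telescoping gives $\Phi(e^{-K/\ell})\to1$, a contradiction. ∎

## Appendix A. A Normal Form for Arbitrary Frequencies

*Proof of Proposition 3.1.* Take $\zeta\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,2]$. Set $b=\zeta(H)(V-W)$ and $V^\flat=V-b$. With $S=\varepsilon^{-1/2}$, let
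$$g=-\int_0^S\Big(1-\frac tS\Big)b\circ\phi_t^H\,dt,\qquad\text{so that}\qquad\{H,g\}=b-\frac1S\int_0^Sb\circ\phi_t^H\,dt.$$
The symbol $b$ has compact support and zero $\mathbb T$-average. By Kronecker's theorem, $\{H,g\}\to b$ in $S^0$.

Put $G_t=e^{it\varepsilon\hat g/\hbar}$ and $G=G_1$. The family $g/S$ is bounded in $S^0$, and $\varepsilon g=\sqrt\varepsilon\,(g/S)$. By Egorov's theorem, for $|t|\le1$, conjugation by $G_t$ changes the symbols in a bounded set by $O(\sqrt\varepsilon+\hbar)$ in $S^0$. This proves the first assertion.

The commutator formula is exact for $\hat H$, so
$$G(\hat H+\varepsilon\hat a)G^*=\hat H+\varepsilon\Big(G\hat aG^*-\int_0^1G_t\operatorname{Op}(\{H,g\})G_t^*\,dt\Big).$$
The bracket has symbol $a-b+o(1)$ in $S^0$, uniformly for $a$ in bounded sets. The inverse conjugation gives $a+b+o(1)$ in the same way. ∎
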